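\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\E}{E}
\newcommand{\df}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}

\title[A short proof of the escape of normal curves]{A short proof of the
escape of normal curves in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le Donne and Paddeu proved that a unit-speed normal curve in a subFinsler
Carnot group of step $s$ moves away from its starting point at least as fast as
a multiple of $t^{1/s}$. We deduce this from a single formula, the derivative
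of the adjoint map along a curve, and obtain explicit constants. In the
estimate between two arbitrary times, the co-vector must be evaluated at one of
the two times. We show by example that the estimate is false without this
convention, which is implicit in the original proof.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How long can a normal curve of a Carnot group take to travel between two given
points? Normal curves are the solutions of the geodesic equation provided by
the Pontryagin Maximum Principle. They need not minimize length, so it is not
even obvious that they cannot close up. Le Donne and Paddeu \cite{LP} bounded
the travel time by a polynomial in the distance, of degree equal to the step.
The purpose of this note is to give a shorter proof of their theorem.

Let $\g=V_1\oplus\dots\oplus V_s$ be the Lie algebra of the group. We
abbreviate $[v_1,\dots,v_j]:=[v_1,[v_2,\dots,[v_{j-1},v_j]\dots]]$, with
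$[v_1]:=v_1$, and define seminorms on $\g^*$ by
\[
 |\mu|_j:=\max\big\{|\mu([v_1,\dots,v_j])| \;:\; v_i\in V_1,\ \|v_i\|\le 1\big\},
 \qquad j=1,\dots,s.
\]
If $\lambda\in\g^*$ is a co-vector associated to a normal curve $\gamma$
(Definition~\ref{d normal}), its value at time $t$ is
$\lambda_t:=\lambda\circ\Ad_{\gamma(t)}\in\g^*$.

\begin{teo}[Escape of normal curves]\label{t main}
Let $\gamma:\R\to G$ be a unit-speed normal curve in a subFinsler Carnot group
of step $s$, and let $\lambda$ be any co-vector associated to $\gamma$. Then
\begin{equation}\label{e explicit}
 |t-t'|\le\sum_{j=1}^s\frac{|\lambda_{t'}|_j}{j!}\,d(\gamma(t),\gamma(t'))^j,
 \qquad\forall t,t'\in\R.
\end{equation}
Consequently, for each norm $N$ on $\g^*$ there is $\epsilon>0$, depending only
on $G$ and $N$, such that
\begin{equation}\label{e escape}
 d(\gamma(t),\gamma(t'))\ge
 \frac{\epsilon}{N(\lambda_{t'})^{1/s}}\,|t-t'|^{1/s}-1,
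 \qquad\forall t,t'\in\R.
\end{equation}
\end{teo}

\begin{cor}\label{c loops}
A normal curve in a subFinsler Carnot group that starts and ends at the same
point is constant.
\end{cor}

Inequality \eqref{e escape} is \cite[Theorem~1.1]{LP}, with one necessary
correction.\footnote{All references to \cite{LP} are to the arXiv version of
April 2023. We have not checked the wording of the theorem in the journal
version.} That theorem is printed with $N(\lambda)$ in place of
$N(\lambda_{t'})$; the two agree when $\gamma(t')=1_G$. Its proof begins by
translating $\gamma(t')$ to the identity, and this replaces $\lambda$ by
$\lambda_{t'}$. Thus \eqref{e escape} is exactly what is proved in \cite{LP}.
With $N(\lambda)$ and arbitrary $t,t'$ the inequality is false, even if one
requires $\gamma(0)=1_G$; see Section~\ref{s examples}. It does hold with
$N(\lambda)$ when $t'$ is fixed and $|t-t'|$ is large; see
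Remark~\ref{r fixed}.

Corollary~\ref{c loops} is also due to Le Donne and Paddeu, who show in
addition that the exponent $1/s$ is optimal. Periodic geodesics in jet spaces
had been excluded earlier by Bravo-Doddoli \cite{BD}. Nilpotency alone does not
suffice for such results: Wheeler \cite{W} recently found a closed geodesic for
a left-invariant Riemannian metric on a simply connected nilpotent group.

\subsection{The case of loops}
The mechanism is easiest to see for a loop $\gamma$ in a subRiemannian Carnot
group. Its control $u$ satisfies the normal equation
$\lambda(\Ad_{\gamma(t)}v)=\langle u(t),v\rangle$ for $v\in V_1$. Adjoin to
$\g$ a generator $D$ of the dilations, normalized so that $[v,D]=v$ for
$v\in V_1$. Then
\[
 \frac{\df}{\df t}\lambda(\Ad_{\gamma(t)}D)
 =\lambda(\Ad_{\gamma(t)}[u(t),D])=\|u(t)\|^2 .
\]
The left-hand side integrates to zero around a loop, so $u=0$.

\subsection{The strategy of the proof}
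The same computation shows that $F(g):=\lambda(\Ad_gD)$ measures time along a
unit-speed normal curve. Since $F$ is a function of the point, its increment
can be computed along any other horizontal path with the same endpoints. Along
such a path each differentiation adds a bracket, so the expansion of $F$ stops
after $s$ terms. These are the $s$ terms of \eqref{e explicit}.

The idea of measuring time by means of dilations belongs to \cite{LP}. Indeed,
$F$ is their function $\lambda(\vec\delta\,)$, where $\vec\delta$ is the vector
field generating the dilations. They relate it to time through the differential
of the end-point map and a reparametrization rule for co-vectors. They estimate
it by expanding $\vec\delta$ in a right-invariant frame, proving that the
coefficients are homogeneous, and comparing homogeneous functions with the
distance. We know of no other proof. Here both halves of the argument are
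replaced by the one formula \eqref{e Ad}. We need no end-point map, no frame,
no homogeneous functions and no compactness of metric spheres.

The tools themselves are not new. The functions $g\mapsto\lambda(\Ad_gY)$, with
$Y$ in the Tanaka prolongation of $\g$ (which contains $D$), are the extremal
polynomials of Le Donne, Leonardi, Monti and Vittone \cite{LLMV}. Formula
\eqref{e Ad} is a coordinate-free form of their structure relations, which they
apply to abnormal curves. Iterating it is the classical Picard--Chen expansion
\cite{Chen}. The nested brackets that result reflect the known description of
the Dynkin operator as a logarithmic derivative; see \cite{MP}.

\subsection{Organization of the paper}
Section~\ref{s prelim} fixes the definitions. Section~\ref{s proof} contains
the complete proofs of Theorem~\ref{t main} and Corollary~\ref{c loops}.
Section~\ref{s examples}, which is not used in these proofs, explains why
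$\lambda_{t'}$ cannot be replaced by $\lambda$.

\section{Preliminaries}\label{s prelim}

\subsection{SubFinsler Carnot groups}
A \emph{subFinsler Carnot group of step $s$} is a simply connected Lie group
$G$ whose Lie algebra is decomposed as $\g=V_1\oplus\dots\oplus V_s$, where
$[V_1,V_j]=V_{j+1}$ and $V_s\neq V_{s+1}:=\{0\}$, together with a norm
$\|\cdot\|$ on $V_1$. For $\tau>0$, the \emph{dilation} $\delta_\tau$ is the
automorphism of $G$ whose differential multiplies $V_j$ by $\tau^j$.

An absolutely continuous curve $\sigma$ in $G$ is \emph{horizontal} if its
\emph{control} $v:=\df L_\sigma^{-1}\dot\sigma$ lies in $V_1$ almost
everywhere. Its length is $\int\|v\|$, and it has \emph{unit speed} if
$\|v\|=1$ almost everywhere. The distance $d(g,h)$ is the infimum of the
lengths of horizontal curves $[0,1]\to G$ from $g$ to $h$. It is left-invariant
and, by Chow's theorem, finite. See \cite{LD} for background.

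\subsection{Normal curves}
We identify a right-invariant co-vector with its value at $1_G$, an element of
$\g^*$. Let $\E:=\frac12\|\cdot\|^2$ on $V_1$. The \emph{sub-differential}
$\partial_u\E$ consists of the $a\in V_1^*$ such that $a(w-u)\le\E(w)-\E(u)$
for all $w\in V_1$. On a Lie group, the normal case of the Maximum Principle
takes the following form; see \cite[Section~2.3]{LP} or \cite[Section~3.1]{LNP}.

\begin{defi}\label{d normal}
Let $\gamma:I\to G$ be a horizontal curve with control $u$. We call $\gamma$
\emph{normal}, and $\lambda\in\g^*$ a \emph{co-vector associated to} $\gamma$,
if $\lambda\circ\Ad_{\gamma(t)}|_{V_1}\in\partial_{u(t)}\E$ for a.e.\ $t\in I$.
\end{defi}

If $a\in\partial_u\E$, then taking $w=\tau u$ shows that
$\tau\mapsto\frac12\tau^2\|u\|^2-\tau a(u)$ is minimal at $\tau=1$, whence
$a(u)=\|u\|^2$. Thus a normal curve satisfies
\begin{equation}\label{e normal}
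 \lambda(\Ad_{\gamma(t)}u(t))=\|u(t)\|^2\qquad\text{for a.e. } t\in I.
\end{equation}
This is the only consequence of normality that the proof uses.

\section{Proof of main results}\label{s proof}

\subsection{The generator of the dilations}
View $G$ as a subgroup of the Lie group $G\rtimes\R$, where $\tau\in\R$ acts by
$\delta_{e^{-\tau}}$. The Lie algebra of $G\rtimes\R$ is $\g\oplus\R D$, with
$[D,X]=-jX$ for $X\in V_j$. In particular,
\begin{equation}\label{e D}
 [v,D]=v,\qquad\forall v\in V_1 .
\end{equation}
From now on $\Ad$ is the adjoint representation of $G\rtimes\R$. For $g\in G$,
the map $\Ad_g$ extends the usual one on $\g$. Since $\Ad$ is a homomorphism
with differential $\ad$, a horizontal curve $\sigma$ with control $v$ satisfies
$\frac{\df}{\df r}\Ad_{\sigma(r)}=\Ad_{\sigma(r)}\circ\ad_{v(r)}$ almost
everywhere. That is,
\begin{equation}\label{e Ad}
 \Ad_{\sigma(b)}Y=\Ad_{\sigma(a)}Y+\int_a^b\Ad_{\sigma(r)}[v(r),Y]\,\df r,
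 \qquad\forall Y\in\g\oplus\R D.
\end{equation}

\subsection{Proof of Theorem~\ref{t main}}
Extend $\lambda$ by $\lambda(D):=0$ and set $F(g):=\lambda(\Ad_gD)$. We compute
$F(\gamma(t))-F(\gamma(t'))$ in two ways.

First apply \eqref{e Ad} along $\gamma$, with $Y=D$. By \eqref{e D} and
\eqref{e normal},
\begin{equation}\label{e time}
 F(\gamma(t))-F(\gamma(t'))=\int_{t'}^t\lambda(\Ad_{\gamma(r)}u(r))\,\df r
 =\int_{t'}^t\|u(r)\|^2\,\df r,
\end{equation}
which equals $t-t'$ because $\gamma$ has unit speed.

Next let $\sigma:[0,1]\to G$ be any horizontal curve from $\gamma(t')$ to
$\gamma(t)$, with control $v$ and length $L$. By \eqref{e Ad} and \eqref{e D},
the same increment equals $\int_0^1\lambda(\Ad_{\sigma(r)}v(r))\,\df r$. Expand
the integrand by \eqref{e Ad} on $[0,r]$, with $Y=v(r)$, and repeat with each
new integrand. Set $\Delta_j:=\{0<r_1<\dots<r_j<1\}$ and note that
$\lambda\circ\Ad_{\sigma(0)}=\lambda_{t'}$ on $\g$. After $s$ expansions we get
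\[
 t-t'=\sum_{j=1}^s\int_{\Delta_j}\lambda_{t'}\big([v(r_1),\dots,v(r_j)]\big)
 +\int_{\Delta_{s+1}}\lambda\big(\Ad_{\sigma(r_1)}[v(r_1),\dots,v(r_{s+1})]\big).
\]
The last integral vanishes, because the step is $s$. The $j$-th term of the sum
has absolute value at most
\[
 |\lambda_{t'}|_j\int_{\Delta_j}\|v(r_1)\|\cdots\|v(r_j)\|
 =|\lambda_{t'}|_j\,\frac{L^j}{j!}.
\]
Taking the infimum over $\sigma$ proves \eqref{e explicit}.

Since $\g^*$ is finite-dimensional, there is $C>0$ with $|\cdot|_j\le CN$ for
all $j$. Hence \eqref{e explicit} gives
$|t-t'|\le CN(\lambda_{t'})\big(1+d(\gamma(t),\gamma(t'))\big)^s$. As
$\lambda\ne0$ by \eqref{e normal}, this is \eqref{e escape} with
$\epsilon=C^{-1/s}$.\qed

\begin{oss}\label{r fixed}
The stratum $V_s$ is central in $\g$, so $|\lambda_{t'}|_s=|\lambda|_s$. Fix
$t'$ and write $d=d(\gamma(t),\gamma(t'))$. By \eqref{e explicit}, $d\to\infty$
as $|t|\to\infty$, so the terms with $j<s$ eventually add up to less than
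$CN(\lambda)d^s$. Therefore $d\ge(2CN(\lambda))^{-1/s}|t-t'|^{1/s}$ whenever
$|t-t'|$ is large enough.
\end{oss}

\subsection{Proof of Corollary~\ref{c loops}}
Identity \eqref{e time} holds for every normal curve, whatever its speed and
domain. If $\gamma(t)=\gamma(t')$, it forces $u=0$ almost everywhere between
$t'$ and $t$.\qed

\section{Some examples}\label{s examples}

We show that \eqref{e escape} fails if $N(\lambda_{t'})$ is replaced by
$N(\lambda)$. To check that a unit-speed curve with control $u$ is normal with
co-vector $\lambda$, it is enough to verify that
\begin{equation}\label{e test}
 \lambda_t(u(t))=1\quad\text{and}\quad\lambda_t(w)\le\|w\|
 \quad\forall w\in V_1,\qquad\text{for a.e. }t.
\end{equation}
Indeed, then $\lambda_t(w-u(t))\le\|w\|-1\le\frac12\|w\|^2-\frac12$. We compute
$\lambda_t$ from the equation
$\frac{\df}{\df t}\lambda_t(Y)=\lambda_t([u(t),Y])$, which follows from
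\eqref{e Ad}.

\subsection{Large circles in the Heisenberg group}
Let $\g$ have basis $X,Y,Z$, with $[X,Y]=Z$ central and $X,Y$ an orthonormal
basis of $V_1$. Let $X^*,Y^*,Z^*$ be the dual basis. For $R>0$, consider the
curve with $\gamma(0)=\exp(RX)$ and control $u(t)=-\sin(t/R)X+\cos(t/R)Y$, and
take $\lambda:=Z^*/R$. Then $\lambda_0=Y^*+Z^*/R$, and so
\[
 \lambda_t=-\sin(t/R)X^*+\cos(t/R)Y^*+Z^*/R .
\]
Thus \eqref{e test} holds. With $N(\lambda)$ in place of $N(\lambda_{t'})$,
inequality \eqref{e escape} would give
\[
 1\ge d(\gamma(1),\gamma(0))\ge\epsilon\,\big(R/N(Z^*)\big)^{1/2}-1,
\]
which is false for large $R$.

\subsection{Curves through the identity}
Requiring $\gamma(0)=1_G$ does not repair the estimate, even if $\epsilon$ is
allowed to depend on $\lambda$.

\begin{prop}
There are a subFinsler Carnot group $G$ of step $3$, a co-vector $\lambda$, and
unit-speed normal curves $\gamma_n:\R\to G$, $n\ge1$, such that $\lambda$ is
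associated to every $\gamma_n$, $\gamma_n(0)=1_G$, and
$d(\gamma_n(2n),\gamma_n(10n))$ does not depend on $n$.
\end{prop}

\begin{proof}
Let $G$ be the group of unipotent upper triangular $4\times4$ matrices. In
terms of elementary matrices, put $X_i:=e_{i,i+1}$ for $i=1,2,3$,
$Y_1:=e_{13}$, $Y_2:=e_{24}$ and $Z:=e_{14}$. The non-zero brackets are
\[
 [X_1,X_2]=Y_1,\qquad [X_2,X_3]=Y_2,\qquad [X_1,Y_2]=[Y_1,X_3]=Z.
\]
Give $V_1$ the $\ell^1$ norm in the basis $X_1,X_2,X_3$. Let $\lambda$ take the
values $1,-1,1,0,0,-1$ on $X_1,X_2,X_3,Y_1,Y_2,Z$. Along a curve with control
$u=\sum u_iX_i$, the functions $h_i:=\lambda_t(X_i)$ and $k_i:=\lambda_t(Y_i)$
satisfy
\[
 \dot h_1=-u_2k_1,\quad \dot h_2=u_1k_1-u_3k_2,\quad \dot h_3=u_2k_2,\quad
 \dot k_1=u_3,\quad \dot k_2=-u_1 .
\]
Condition \eqref{e test} says that $\sum u_ih_i=1$ and $\max|h_i|\le1$. Define
$\gamma_n$ by $\gamma_n(0)=1_G$ and the following control.
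\begin{enumerate}
\item For $t\le2n$, let $u=X_3$. Then $h=(1,-1,1)$, $k_1=t$ and $k_2=0$.
\item On $[2n,10n]$, repeat $2n^2$ times the cycle $X_1,X_2,-X_1,-X_2$, using
each value for time $1/n$. Here $k_1=2n$. In each cycle $(h_1,h_2)$ runs along
the sides of the square
\[
 (1,-1)\to(1,1)\to(-1,1)\to(-1,-1)\to(1,-1),
\]
while $k_2$ goes from $0$ to $-1/n$ on the first side and back to $0$ on the
third. Hence $h_3$ decreases by $1/n^2$ on the second side and is constant on
the others. Over all the cycles, $h_3$ decreases from $1$ to $-1$.
\item For $t\ge10n$, let $u=-X_3$. Then $k_2=0$ and $h=(1,-1,-1)$.
\end{enumerate}
In each of the three phases \eqref{e test} holds, so $\gamma_n$ is normal with
co-vector $\lambda$. Each cycle multiplies the position on the right by
\[
 \exp(X_1/n)\exp(X_2/n)\exp(-X_1/n)\exp(-X_2/n)=\exp(Y_1/n^2).
\]
Therefore $d(\gamma_n(2n),\gamma_n(10n))=d(1_G,\exp(2Y_1))$ for every $n$.
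\end{proof}

In this example $|\lambda_{2n}|_2=2n$, so the long stay of $\gamma_n$ in a set
of bounded diameter is consistent with \eqref{e explicit}.

\end{document}
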